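\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Pa}[1]{\mathrm{P}_{\mathrm{#1}}}
\begin{document}

\title{On the conjugate nets preserved by a Killing field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The non-helicoidal surfaces of Gambier carry a conjugate net of geodesics in which the metric depends only on $u+v$. They are known to be governed by a third Painlev\'e equation without parameters. We drop the requirement that the net be geodesic, and we allow any ambient space of constant curvature. There are then exactly five non-helicoidal families, governed by $\Pa{VI}$, $\Pa{V}$, $\Pa{III}$ (twice) and $\Pa{II}$. All five exist in Euclidean space. In the sphere and in hyperbolic space, the Painlev\'e equations keep all their parameters.
\end{abstract}

\noindent\textit{Keywords}: conjugate nets; surfaces of Voss; Lax pair; Painlev\'e equations.

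\noindent\textit{Mathematics Subject Classification}: 53A05, 33E17, 34M55, 34M56.

\tableofcontents

% =====================================================================
\section{Introduction. Invariant conjugate nets}
% =====================================================================

We begin by describing our surfaces, first geometrically and then by their fundamental forms. Surfaces and nets are real and smooth, and the study is local. The ambient space $M^3(c)$ has constant curvature $c$, and the Gauss curvature $K$ of the surface is nowhere equal to $c$.

Geometrically, the surface carries a conjugate net and a nonzero Killing field $Z$ of its own metric, whose flow preserves both families of the net. It is therefore applicable on a surface of revolution. We call it \textit{helicoidal} when $Z$ extends to a Killing field of $M^3(c)$. That case needs no classification, since any invariant field of non-asymptotic directions then defines an invariant conjugate net.

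Analytically, in coordinates $(u,v)$ of the net, ranging over a rectangle,
\begin{equation}
\begin{aligned}
\mathrm{I}&=X^2\dd u^2+2XY\cos\theta\,\dd u\,\dd v+Y^2\dd v^2,\\
\mathrm{II}&=\sin\theta\,(pX\,\dd u^2+qY\,\dd v^2),\qquad pqXY\sin\theta\neq0,
\end{aligned}
\label{forms}
\end{equation}
and $Z=f_1(u)\partial_u+f_2(v)\partial_v$. If $Z$ is transverse to both families, a change of $u$ and of $v$ gives $Z=\partial_u-\partial_v$. The hypothesis then reads
\begin{equation}
X,\ Y,\ \theta\ \text{ depend only on }\ x=u+v .
\label{ansatz}
\end{equation}
Nothing is assumed about $p,q$. The case of a field tangent to one family is settled in Section~\ref{secElem}.

In the orthonormal frame which bisects the net, the unit tangents to the net and the unit normal have the components
\[
T_1=(\cos\tfrac\theta2,-\sin\tfrac\theta2,0),\quad
T_2=(\cos\tfrac\theta2,\sin\tfrac\theta2,0),\quad N=(0,0,1).
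\]
The translation and rotation forms of this frame are
\[
\Theta=XT_1\dd u+YT_2\dd v,\qquad
\Omega=(k_1N-pT_2)\dd u+(k_2N+qT_1)\dd v,
\]
the ambient covariant derivative being $\dd+\Omega\times$. Put $g_1=k_1-\theta_u/2$ and $g_2=k_2+\theta_v/2$, so that $g_1/X$ and $g_2/Y$ are the geodesic curvatures of the net. With $A=\Omega+\ep\Theta=A_1\dd u+A_2\dd v$, the structure equations of $M^3(c)$ are
\begin{equation}
\partial_uA_2-\partial_vA_1+A_1\times A_2=0 \pmod{\ep^2-c}.
\label{flat}
\end{equation}
The coefficient of $\ep$ expresses $g_1,g_2$ in terms of the metric,
\begin{equation}
X_v-(Y\cos\theta)_u=-g_1Y\sin\theta,\qquad
Y_u-(X\cos\theta)_v=g_2X\sin\theta .
\label{torsion}
\end{equation}
The normal and tangential parts of the other terms are the equations of Gauss and Codazzi,
\begin{gather}
\theta_{uv}+g_{1,v}-g_{2,u}=(pq+cXY)\sin\theta,\label{gauss}\\
p_v\sin\theta=-g_2p\cos\theta-g_1q,\qquad
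q_u\sin\theta=g_1q\cos\theta+g_2p.\label{codazzi}
\end{gather}
From now on $\ep$ is the number $\sqrt c$, and scalar products are complex bilinear.

Gambier \cite{Gambier} studied (\ref{ansatz}) under two more assumptions: $c=0$, and $g_1=g_2=0$ (surfaces of Voss). Besides helicoidal surfaces he found a family obeying $\theta''=e^x\sin\theta$, which Lin and Conte \cite{LC} identified as a particular $\Pa{III}$. Rasoulzadeh \cite{Ras} has since classified the alignable Voss surfaces, which split in the same way into a helicoidal class and a $\Pa{III}$ class. Marvan \cite{Marvan} has built Voss surfaces from symmetries of the sine-Gordon equation. These works all concern geodesic nets in Euclidean space.

Here both assumptions are removed. Table~\ref{tab} lists all the non-helicoidal solutions of (\ref{ansatz}), and the precise statement closes Section~\ref{secP}. The result of \cite{LC} is the case $c=0$ of the last line. To our knowledge, this classification is new even for $c=0$.

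\begin{table}[ht]
\centering
\begin{tabular}{ccccccc}
\hline
Family & Geodesic & $\Delta$ & Multiplicities of & Equation & \multicolumn{2}{c}{Parameters}\\
 & families & & the roots of $R$ & & $c\ne0$ & $c=0$\\
\hline
A & none & $\ne0$ & $1,1,1,1$ & $\Pa{VI}$ & 4 & 2\\
B & none & $0$ & $2,2$ & $\Pa{III}$ & 2 & 1\\
C & one & $\ne0$ & $2,1,1$ & $\Pa{V}$ & 3 & 1\\
D & one & $0$ & $4$ & $\Pa{II}$ & 1 & 0\\
E & two & $\ne0$ & $2,2$ & $\Pa{III}$ & 2 & 0\\
\hline
\end{tabular}
\caption{The five families. The quartic $R$ and the constant $\Delta$ are defined in Section~\ref{secLax}. The last two columns count the essential free parameters of the Painlev\'e equation.}
\label{tab}
\end{table}

% =====================================================================
\section{Their isomonodromic Lax pair}\label{secLax}
% =====================================================================

Two known ideas are used. The first is the classical description of the bendings with a persistent conjugate net, in which $p$ is multiplied and $q$ is divided by one function $\lambda$ \cite{Finikoff,SBH}. The second comes from the work of Bobenko and Eitner on Bonnet surfaces \cite{BE}, continued in \cite{Conte}: the spectral parameter can be a coordinate on the surface itself.

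Assume (\ref{ansatz}), and let a prime denote $\dd/\dd x$. By (\ref{torsion}) and (\ref{gauss}), the functions $g_1$, $g_2$ and $pq$ depend only on $x$. We may thus write
\[
p=a(x)\lambda,\qquad q=b(x)/\lambda .
\]
The ratio $a/b$ is at our disposal. We fix it by a quadrature so that the two expressions of $\beta$ below agree, and we define
\begin{equation}
\alpha=-\frac{g_2a}{b\sin\theta},\quad
\beta=\frac{a'}a+g_2\cot\theta=\frac{b'}b-g_1\cot\theta,\quad
\gamma=\frac{g_1b}{a\sin\theta}.
\label{abc}
\end{equation}
The Codazzi equations become
\begin{equation}
\lambda_u=\lambda(\beta+\alpha\lambda^2),\qquad
\lambda_v=-\lambda(\beta+\gamma\lambda^{-2}),
\label{lambda}
\end{equation}
and therefore
\[
Z\lambda=R(\lambda)/\lambda,\qquad R(\lambda)=\alpha\lambda^4+2\beta\lambda^2+\gamma .
\]
We regard $R$ as a binary quartic, with a root of multiplicity $4-\deg R$ at infinity.

Applying $Z$ to (\ref{lambda}) shows that both derivatives of $Z\lambda$ are multiples of $Z\lambda$. Hence $Z\lambda$ vanishes everywhere or nowhere. By the fundamental theorem of surface theory, $Z$ extends to $M^3(c)$ if and only if it preserves $\mathrm{II}$, that is, if and only if $Z\lambda=0$. We exclude this helicoidal case, so that $(x,\lambda)$ are local coordinates.

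The compatibility condition of (\ref{lambda}) is
\[
(\alpha'-2\alpha\beta)\lambda^2+2\beta'-4\alpha\gamma+(\gamma'-2\beta\gamma)\lambda^{-2}=0.
\]
Since $x$ and $\lambda$ are independent, it splits into
\begin{equation}
\alpha'=2\alpha\beta,\qquad \beta'=2\alpha\gamma,\qquad \gamma'=2\beta\gamma .
\label{quartic}
\end{equation}
Thus $\Delta=\beta^2-\alpha\gamma$ is constant. Each of $\alpha,\gamma$ vanishes everywhere or nowhere, and it vanishes exactly when the corresponding family is geodesic. The three functions are elementary, since $\beta'=2(\beta^2-\Delta)$ and $\alpha,\gamma$ are constant multiples of $\exp(2\int\beta\,\dd x)$.

Set $k=k_1-k_2$, $\xi=b(X-Y\cos\theta)$ and $\eta=a(Y-X\cos\theta)$, so that
\begin{equation}
X\sin^2\theta=\frac\xi b+\frac\eta a\cos\theta,\qquad
Y\sin^2\theta=\frac\eta a+\frac\xi b\cos\theta .
\label{XY}
\end{equation}
Equations (\ref{abc}), $k=\theta'+g_1-g_2$, (\ref{gauss}) and (\ref{torsion}) take the form
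\begin{equation}
\begin{aligned}
a'&=\beta a+\alpha b\cos\theta, & b'&=\beta b+\gamma a\cos\theta,\\
\theta'&=k-\Bigl(\gamma\frac ab+\alpha\frac ba\Bigr)\sin\theta,\quad & k'&=(ab+cXY)\sin\theta,\\
\xi'&=\beta\xi-\gamma\eta, & \eta'&=\beta\eta-\alpha\xi .
\end{aligned}
\label{system}
\end{equation}
These steps are reversible. Take any real solution of (\ref{quartic})--(\ref{system}) with $abXY\sin\theta\ne0$, and any real solution of the compatible system (\ref{lambda}) with $\lambda R(\lambda)\neq0$. Define $g_1,g_2$ by (\ref{abc}). Then (\ref{torsion})--(\ref{codazzi}) hold, and (\ref{forms}) defines a non-helicoidal surface. Varying the constant of integration of $\lambda$ bends this surface while the net remains conjugate.

Now introduce three vectors which depend only on $x$,
\[
V_0=-bT_1,\qquad V_1=\ep(XT_1-YT_2)+kN,\qquad V_2=-aT_2 .
\]
We have $A_1=\lambda V_2+U_1$ and $A_2=-V_0/\lambda+U_2$, where $U_1,U_2$ depend only on $x$ and $U_1-U_2=V_1$. Let $\nabla=\dd/\dd x+\frac12(U_1+U_2)\times$, a derivation which respects the scalar product. In view of (\ref{lambda}), the coefficients of $\lambda^{-1},1,\lambda$ in (\ref{flat}) give
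\begin{equation}
\begin{aligned}
\nabla V_0&=\beta V_0+\gamma V_2-\tfrac12V_1\times V_0,\\
\nabla V_1&=V_0\times V_2,\\
\nabla V_2&=\beta V_2+\alpha V_0+\tfrac12V_1\times V_2 .
\end{aligned}
\label{vec}
\end{equation}

To each vector $W$ associate the traceless matrix
\[
\widehat W=-\frac i2\begin{pmatrix}W^{(3)}&W^{(1)}-iW^{(2)}\\ W^{(1)}+iW^{(2)}&-W^{(3)}\end{pmatrix}.
\]
Vector products become commutators, and $4\det\widehat W=W^2$. By (\ref{flat}), the system $\dd\Psi=\Psi\widehat A$ is compatible. In the coordinates $(x,\lambda)$ it reads, with $V=V_0+\lambda V_1+\lambda^2V_2$,
\begin{equation}
\partial_\lambda\Psi=\Psi\,\frac{\widehat V}{R},\qquad
\partial_x\Psi=\Psi\Bigl(\lambda\widehat V_2+\widehat U_1-\lambda(\beta+\alpha\lambda^2)\frac{\widehat V}{R}\Bigr).
\label{lax}
\end{equation}
This pair is rational in $\lambda$, so it remains compatible for complex $\lambda$. It is an isomonodromic Lax pair, whose singular points lie among the roots of $R$.

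Its wave function yields the surface, by formulae of the type introduced by Sym and Bobenko \cite{Sym,Bob}. Normalize $\Psi$ to the identity at one point. Then
\begin{equation}
\mathbf F=\Psi(\ep)\Psi(-\ep)^{-1}\quad(c\ne0),\qquad
\widehat{\mathbf F}=(\partial_\ep\Psi)\Psi^{-1}\big|_{\ep=0}\quad(c=0).
\label{immersion}
\end{equation}
In the first formula, $M^3(c)$ is $SU(2)$ if $c>0$, and the set of positive Hermitian unimodular matrices if $c<0$, with the metric $\det(\dd\mathbf F)/c$. The map $W\mapsto2\ep\Psi(\ep)\widehat W\Psi(-\ep)^{-1}$ is an isometry onto the tangent space at $\mathbf F$, and it sends $\Theta$ to $\dd\mathbf F$. Since $\widehat\Theta\widehat W+\widehat W\widehat\Theta$ is scalar, it also sends $\dd+\Omega\times$ to the covariant derivative. So $\mathbf F$ has the fundamental forms (\ref{forms}).

In the second formula, one solves (\ref{system}) for $c=\ep^2$ with initial data independent of $\ep$. Then $A=\Omega+\ep\Theta+O(\ep^2)$, where $\Omega,\Theta$ belong to the Euclidean surface. Hence $\dd\widehat{\mathbf F}=\Psi\widehat\Theta\Psi^{-1}$ at $\ep=0$, as required.

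% =====================================================================
\section{The five families and their Painlev\'e equations}\label{secP}
% =====================================================================

The link between the pole orders of a pair like (\ref{lax}) and the Painlev\'e equations is standard \cite{JM2}. Painlev\'e reductions are also known for the Ernst equation \cite{CW}, which has a similar variable spectral parameter. We do not rely on these facts, and we derive each equation directly, together with its parameters.

The target equations are the $\sigma$-forms of Jimbo, Miwa and Okamoto \cite{JM2,Okamoto}:
\begin{align}
\Pa{VI}:\quad&\sigma_t\bigl(t(t-1)\sigma_{tt}\bigr)^2
+\bigl[\sigma_t\bigl(2\sigma-(2t-1)\sigma_t\bigr)+\nu_1\nu_2\nu_3\nu_4\bigr]^2\notag\\
&\qquad=\textstyle\prod_{j=1}^4(\sigma_t+\nu_j^2),\label{S6}\\
\Pa{V}:\quad&(t\sigma_{tt})^2=(\sigma-t\sigma_t+2\sigma_t^2)^2
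-4\textstyle\prod_{j=1}^4(\sigma_t+\nu_j),\quad \sum\nu_j=0,\label{S5}\\
\Pa{III}:\quad&(t\sigma_{tt})^2=(\sigma-t\sigma_t)(4\sigma_t^2-e_+e_-)+m_+m_-\sigma_t\notag\\
&\qquad\qquad\quad-\tfrac14(e_-m_+^2+e_+m_-^2),\label{S3}\\
\Pa{II}:\quad&\sigma_{tt}^2+4\sigma_t^3+2\sigma_t(t\sigma_t-\sigma)=\nu^2/4 .\label{S2}
\end{align}
They are obeyed by the suitably normalized Hamiltonians of the Painlev\'e equations, and the Painlev\'e function is recovered rationally from a solution with $\sigma_{tt}\not\equiv0$. In (\ref{S3}), if $e_+e_-\ne0$, a scaling of $t$ leaves the two parameters $m_\pm/\sqrt{e_\pm}$. The case $e_+e_-=0$ gives the degenerate forms of $\Pa{III}$, see \cite{GIL}.

The method is the same in all cases: the square of a triple product $[\cdot,\cdot,\cdot]$ is the Gram determinant of its three vectors. Put
\[
w=V_0\cdot V_2=ab\cos\theta,\qquad D=[V_1,V_0,V_2]=abk\sin\theta .
\]
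From the definitions and from (\ref{vec}),
\begin{equation}
\begin{gathered}
V_2^2=a^2,\quad V_0^2=b^2,\quad V_1\cdot V_2=\ep\eta,\quad V_1\cdot V_0=-\ep\xi,\\
(V_1^2)'=2D,\qquad w'=2\beta w+\alpha b^2+\gamma a^2-D .
\end{gathered}
\label{scal}
\end{equation}

First integrals come from the roots of $R$. Every finite nonzero root $\mu(x)$, real or complex, satisfies
\begin{equation}
\mu'/\mu=\beta+\alpha\mu^2=-\beta-\gamma\mu^{-2}.
\label{root}
\end{equation}
For a simple root, this follows from the identity
\[
R_x+\lambda(\beta+\alpha\lambda^2)R_\lambda=(4\alpha\lambda^2+2\beta)R,
\]
a consequence of (\ref{quartic}). For a double root, $\mu^2=-\beta/\alpha$ is constant because $(\beta/\alpha)'=-2\Delta/\alpha=0$. Define
\[
S=\mu V_2+V_0/\mu,\qquad \widetilde S=\mu V_2-V_0/\mu .
\]
Equations (\ref{vec}) and (\ref{root}) give
\begin{equation}
\nabla S=\tfrac12V_1\times\widetilde S,\qquad
\nabla(S\pm V_1)=\pm\tfrac12(S\pm V_1)\times\widetilde S .
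\label{S}
\end{equation}
Hence $(S\pm V_1)^2$ are constant. By (\ref{system}) and (\ref{root}), so is $\mu\eta-\xi/\mu$.

Two normalizations are available. A common scaling of $u,v$ multiplies $\alpha,\beta,\gamma,a,b$ by an arbitrary nonzero real constant. A scaling of $\lambda$ changes $(\alpha,\gamma,a,b)$ into $(s^2\alpha,\gamma/s^2,sa,b/s)$.

\subsection*{Family A: $\alpha\gamma\neq0$, $\Delta\ne0$}

The roots are $\pm\mu_1,\pm\mu_2$, with $\beta+\alpha\mu_1^2=\delta=-\beta-\alpha\mu_2^2$ and $\delta^2=\Delta$. The ratio $r=\mu_1/\mu_2$ obeys $r'=2\delta r$ and $r^2\ne1$. Define $t$ by $2t-1=(r+1/r)/2$, so that
\[
t'=\tfrac12\delta(r-1/r)\neq0,\qquad 16\,t(t-1)=(r-1/r)^2 .
\]
Let $S_j$ be the vector $S$ attached to $\mu_j$. The numbers $m_j=S_j\cdot V_1$ and $n_j=(S_j^2+V_1^2)/2$ are constant. By (\ref{scal}) and (\ref{S}), the functions $z=V_1^2/2$ and $y=S_1\cdot S_2/2$ satisfy $z'=D$ and $y'=-(2t-1)D$. Consequently
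\[
\sigma=\frac{y+(2t-1)z}{16\Delta}\quad\text{obeys}\quad
z=8\Delta\sigma_t,\quad y=8\Delta\bigl(2\sigma-(2t-1)\sigma_t\bigr).
\]
Moreover $[V_1,S_1,S_2]=-(r-1/r)D=-8\delta\,t(t-1)z_t$, and therefore
\[
64\Delta\bigl(t(t-1)z_t\bigr)^2=
\det\begin{pmatrix}2z&m_1&m_2\\ m_1&2n_1-2z&2y\\ m_2&2y&2n_2-2z\end{pmatrix}.
\]
Multiplied by $z/8$, this becomes
\[
8\Delta z\bigl(t(t-1)z_t\bigr)^2+\Bigl(zy-\frac{m_1m_2}4\Bigr)^2
=\prod_{j=1,2}\Bigl(z^2-n_jz+\frac{m_j^2}4\Bigr).
\]
After division by $(8\Delta)^4$ it is exactly (\ref{S6}), with
\[
\nu_1^2+\nu_2^2=-\frac{n_1}{8\Delta},\quad \nu_1\nu_2=-\frac{m_1}{16\Delta},\quad
\nu_3^2+\nu_4^2=-\frac{n_2}{8\Delta},\quad \nu_3\nu_4=\frac{m_2}{16\Delta}.
\]

\subsection*{Family B: $\alpha\gamma\neq0$, $\Delta=0$}

Here $\beta'=2\beta^2\ne0$, so $\beta=-1/(2x)$ after a translation. The roots $\pm\mu$ are double and constant, and (\ref{vec}) gives $\nabla\widetilde S=2\beta\widetilde S+\frac12V_1\times S$. The vectors $E_\pm=S\pm V_1$ and $L=x\widetilde S/2$ thus obey
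\[
\nabla E_\pm=\pm\frac1xE_\pm\times L,\qquad \nabla L=\frac x8E_+\times E_- .
\]
With $t=-x^2/16$, $z=E_+\cdot E_-$ and $d=[E_+,E_-,L]$, it follows that
\begin{equation}
e_\pm=E_\pm^2\ \text{ and }\ m_\pm=E_\pm\cdot L\ \text{ are constant},\quad
tz_t=-d,\quad (L^2)_t=-2d .
\label{three}
\end{equation}
Then $\sigma=(2tz-L^2)/4$ satisfies $\sigma_t=z/2$, $\sigma-t\sigma_t=-L^2/4$ and $t\sigma_{tt}=-d/2$. The Gram identity
\[
d^2=L^2(e_+e_--z^2)+2m_+m_-z-e_-m_+^2-e_+m_-^2
\]
is equation (\ref{S3}).

\subsection*{Family C: one geodesic family, $\Delta\ne0$}

Exchanging $u$ and $v$ if necessary, we take $\alpha=0$, $\gamma\neq0$, and we scale the constant $\beta$ to $1/2$. Then $R=\lambda^2-\mu^2$ with $\mu^2=-\gamma$, and $\mu,a,\eta$ are constant multiples of $e^{x/2}$. Put
\[
E=V_2/a,\qquad B_\pm=(V_1\pm S)/2,\qquad \tau=2a\mu,
\]
so that $E^2=1$ and $\tau'=\tau$. The numbers $n_\pm=B_\pm^2$ and $m=E\cdot V_1/2$ are constant. By (\ref{scal}), the functions $y=B_+\cdot B_-$ and $z=E\cdot S/2=(w-\gamma a^2)/\tau$ satisfy
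\[
y'=D,\qquad z'=-D/\tau=[E,B_+,B_-].
\]
Since $E\cdot B_\pm=m\pm z$, the Gram identity is
\[
z'^2=\bigl((z+m)^2-n_+\bigr)\bigl((z-m)^2-n_-\bigr)-(y-m^2+z^2)^2 .
\]
Set $t=i\tau$ and $\sigma=(m^2-y-\tau z)/2$. Then $z=-2i\sigma_t$, $z'=-2it\sigma_{tt}$ and $y-m^2=-2(\sigma-t\sigma_t)$. We obtain (\ref{S5}) with
\[
\nu_{1,2}=\tfrac i2\bigl(m\pm\sqrt{n_+}\bigr),\qquad
\nu_{3,4}=\tfrac i2\bigl(-m\pm\sqrt{n_-}\bigr).
\]

\subsection*{Family D: one geodesic family, $\Delta=0$}

Now we may take $\alpha=\beta=0$, and $\gamma,a,\eta$ are constant. The two scalings give $a=1$ and $\gamma=-1/2$. With $\rho=\ep\eta/2$, equations (\ref{system}) and (\ref{scal}) yield
\[
(V_1^2+2w)'=-1,\qquad (V_0\cdot V_1)'=-\rho,\qquad (b^2)'=-w .
\]
Put $W_1=V_1-2\rho V_2$ and $W_0=V_0-\rho V_1+\rho^2V_2$. Then $[W_1,W_0,V_2]=D$ and
\begin{gather*}
V_2\cdot W_1=0,\qquad V_2\cdot W_0=w-\rho^2,\qquad W_1^2=V_1^2-4\rho^2,\\
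W_0\cdot W_1=V_0\cdot V_1-\rho(V_1^2+2w)+4\rho^3,\\
W_0^2=b^2-2\rho V_0\cdot V_1+\rho^2(V_1^2+2w)-3\rho^4 .
\end{gather*}
Hence $m=W_0\cdot W_1$ is constant and $(W_0^2)'=-V_2\cdot W_0$. The variables
\[
t=-W_1^2-2V_2\cdot W_0,\qquad \sigma=W_0^2/2-t^2/8
\]
satisfy $t'=1$, $\sigma_t=W_1^2/4$ and $\sigma_{tt}=D/2$. The Gram identity
\[
D^2=W_1^2\bigl(W_0^2-(V_2\cdot W_0)^2\bigr)-m^2
\]
is equation (\ref{S2}) with $\nu=im$.

\subsection*{Family E: two geodesic families}

Here $\alpha=\gamma=0$. Since $R\neq0$, the constant $\beta$ is nonzero, and we scale it to $1/2$. The variable $t=ab$ obeys $t'=t$. The quantities $C_1=X-Y\cos\theta$ and $C_2=Y-X\cos\theta$ are constant; up to sign, they are the Clairaut constants of the two families. As $k=\theta'$, relations (\ref{three}) hold for $E_+=T_1$, $E_-=-T_2$, $L=V_1$. We find (\ref{S3}) again, with
\[
e_\pm=1,\qquad m_+=\ep C_1,\qquad m_-=\ep C_2,\qquad \sigma_t=-\tfrac12\cos\theta .
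\]

In this family the Painlev\'e function has a short expression. System (\ref{system}) reduces to
\begin{equation}
\theta''=t\sin\theta+c\,\frac{(C_1+C_2\cos\theta)(C_2+C_1\cos\theta)}{\sin^3\theta},
\label{voss}
\end{equation}
where $t=\pm e^x$ after a translation. For $c=0$ this is Gambier's equation. For $c\ne0$ it is a form of the similarity reduction of the Pohlmeyer--Lund--Regge system, whose relation to $\Pa{III}$ is known \cite{JM3}. Using $Y'\sin\theta=-\theta'(X+Y\cos\theta)$, one finds that $Q=\theta'/\sin\theta-i\ep Y$ satisfies
\[
Q'=t+i\ep C_1Q-Q^2\cos\theta,\qquad
(\cos\theta)'=-Q\sin^2\theta-i\ep(C_2+C_1\cos\theta).
\]
Eliminating $\theta$ gives $\Pa{III}$ with both of its parameters,
\begin{equation}
Q_{tt}=\frac{Q_t^2}Q-\frac{Q_t}t+\frac{Q^3+i\ep C_2Q^2}{t^2}+\frac{1-i\ep C_1}t-\frac1Q .
\label{P3}
\end{equation}

\subsection*{The classification}

\noindent\textbf{Theorem.} \textit{Let a surface of $M^3(c)$, with $K\neq c$, carry a conjugate net preserved by a Killing field which is transverse to the net and does not extend to $M^3(c)$.}

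(i) \textit{It belongs to exactly one of the families of Table~\ref{tab}, and the function $\sigma(t)$ defined above obeys the corresponding equation (\ref{S6})--(\ref{S2}).}

(ii) \textit{The functions $a^2$, $b^2$, $ab\cos\theta$ are affine in $\sigma,\sigma_t$, with elementary coefficients, and $\lambda,\xi,\eta$ are elementary. Both fundamental forms then follow from (\ref{XY}) without integration, and the immersion is (\ref{immersion}).}

(iii) \textit{Each family exists for every $c$. If $c\ne0$, no analytic relation constrains the values of $\sigma,\sigma_t$ at a given point and the constants of the family, namely}
\[
\mathrm A:\ m_j,n_j;\qquad \mathrm B:\ e_\pm,m_\pm;\qquad \mathrm C:\ m,n_\pm;\qquad
\mathrm D:\ m;\qquad \mathrm E:\ m_\pm .
\]
\textit{If $c=0$, the only relations are}
\begin{gather*}
\mathrm A:\ m_1=m_2=0;\qquad \mathrm B:\ e_+=e_-,\ m_+=m_-;\\
\mathrm C:\ m=0,\ n_+=n_-;\qquad \mathrm D:\ m=0;\qquad \mathrm E:\ m_\pm=0 .
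\end{gather*}

\noindent\textit{Proof.} (i) The five cases treated above are disjoint, and they exhaust the nonzero solutions of (\ref{quartic}).

(ii) In each case we used three vectors obtained from $V_0,V_1,V_2$ by an invertible matrix with elementary entries. Their scalar products were found to be affine in $\sigma,\sigma_t$. The same therefore holds for $a^2,b^2,w$. Substitution shows that the solutions of (\ref{lambda}) with $R\ne0$ are, for a constant $C$,
\begin{gather*}
\mathrm A:\ \frac{\lambda^2-\mu_1^2}{\lambda^2-\mu_2^2}=Ce^{4\delta u};\qquad
\mathrm B:\ \lambda^2=\mu^2\,\frac{C+v}{C-u};\\
\mathrm C:\ \lambda^2=\mu^2+Ce^{u-v};\qquad
\mathrm D:\ \lambda^2=v+C;\qquad
\mathrm E:\ \lambda^2=Ce^{u-v}.
\end{gather*}
The linear system for $\xi,\eta$ has the first integrals $\mu\eta-\xi/\mu$, which suffice in case A. They are completed by $x(\mu\eta+\xi/\mu)$ in case B and by $\eta/a$ in case C. In cases D and E the system has constant coefficients.

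(iii) Fix a normalized solution of (\ref{quartic}) of the required type, and a point $x_0$. By Section~\ref{secLax}, any real values of $(a,b,\theta,\xi,\eta,k)$ at $x_0$ with $abXY\sin\theta\ne0$ give a surface. The six scalar products of the $V_j$ are
\[
a^2,\quad b^2,\quad ab\cos\theta,\quad -\ep\xi,\quad \ep\eta,\quad k^2+c(X^2+Y^2-2XY\cos\theta).
\]
Their Jacobian matrix is triangular, with diagonal $2a$, $2b$, $-ab\sin\theta$, $-\ep$, $\ep$, $2k$. If $ck\neq0$, they therefore fill the image of an open set of $\mathbb R^6$ under a local biholomorphism of $\mathbb C^6$. No nonzero holomorphic function vanishes on such a set. (In case D one fixes $a=1$ and keeps the five other variables.)

Now the listed constants and $\sigma,\sigma_t$ form a system of local coordinates on the space of these scalar products. This is read off from the changes of basis above, after adjoining $a$ in case C, $\rho,t$ in case D, and $a,b$ in case E. The claim follows for $c\ne0$. If $c=0$, then $V_1\cdot V_0=V_1\cdot V_2=0$, which amounts to the stated relations (with $\rho=0$ in case D). The same argument applies to the four remaining products $a^2$, $b^2$, $ab\cos\theta$, $k^2$. \hfill$\square$

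% =====================================================================
\section{Elementary surfaces}\label{secElem}
% =====================================================================

For $c=0$, family E contains only transcendental solutions \cite{LC}. This property is lost as soon as either assumption of Gambier is removed.

(i) \textit{A geodesic net in hyperbolic space.} Take $c=-1$, $i\ep=1$, $t=e^x$, $C_1=h+\frac12$ and $C_2=h-\frac12$, with $h>0$. Equation (\ref{P3}) has the solution $Q=-\sqrt t$. For large $x$, it yields the Voss surfaces
\[
\cos\theta=1-he^{-x/2},\qquad
X,Y=e^{x/2}\pm\frac1{2(1+\cos\theta)},\qquad p=e^u,\quad q=e^v .
\]
Both sides of the Gauss equation equal $\sin\theta/(2+2\cos\theta)^2$.

(ii) \textit{A non-geodesic net in Euclidean space.} Translation surfaces with generators in perpendicular planes are classical examples of bending with a persistent net. The one generated by two tractrices,
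\[
\mathbf F=\Bigl(\int\sqrt{1-e^{2u}}\,\dd u,\ \int\sqrt{1-e^{2v}}\,\dd v,\ e^u+e^v\Bigr),\qquad u,v<0,
\]
has $X=Y=1$ and $\cos\theta=e^x$. One finds
\begin{gather*}
a=b=\frac{e^{x/2}}{\sin^2\theta},\qquad k=\cot\theta,\qquad \lambda^2=\frac{\sinh v}{\sinh u},\\
\alpha=\gamma=-\frac1{2\sinh x},\qquad \beta=-\frac12\coth x .
\end{gather*}
It belongs to family A, and corresponds to the algebraic solution $t=\cosh^2(x/2)$, $\sigma=-e^x/16$ of (\ref{S6}), with $(\nu_j)=(\frac12,0,\frac12,0)$.

(iii) \textit{A Killing field tangent to the net.} This last case is entirely elementary. Let $Z=\partial_u$, and choose $v$ so that $Y\sin\theta=1$. Now $X,\theta,g_1,g_2,pq$ depend only on $v$, and a prime denotes $\dd/\dd v$. Write $p=a(v)\lambda$, $q=b(v)/\lambda$ with $a'/a=-g_2\cot\theta$. Keep the definitions (\ref{abc}) of $\alpha,\gamma$, and put $\beta=-g_1\cot\theta$. The Codazzi equations are
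\[
\lambda_u=\lambda(\beta+\alpha\lambda^2),\qquad \lambda_v=-\gamma/\lambda .
\]
As before, either the surface is helicoidal or $\lambda_u$ vanishes nowhere. In the second case the compatibility condition splits into
\[
\alpha'=0,\qquad \beta'=4\alpha\gamma,\qquad \beta\gamma=0 .
\]
On an interval where $\gamma\neq0$, this would force $\beta=\alpha=0$, hence $\lambda_u=0$. Therefore $g_1=\beta=\gamma=0$, and $\alpha$ is a nonzero constant.

By (\ref{torsion}), $X$ is constant, say $X=1$, and $g_2=\theta'$. We may take $a=1/\sin\theta$. Then (\ref{gauss}) gives $b=-c$, so $c\ne0$, and $(\cot\theta)'=-c\alpha$ is a nonzero constant $\kappa$. Up to translations of $u$ and $v$,
\begin{equation}
\mathrm I=(\dd u+\kappa v\,\dd v)^2+\dd v^2,\qquad
\mathrm{II}=\lambda\,\dd u^2-\frac c\lambda\,\dd v^2,\qquad \lambda^2=\frac c{2\kappa u}.
\label{flatfamily}
\end{equation}
Conversely, these forms satisfy (\ref{torsion})--(\ref{codazzi}). They define flat surfaces of the sphere and of hyperbolic space, whose net develops onto parallel lines and congruent parabolas.

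Near each point of a dense open set, $Z$ is either transverse to the net or everywhere tangent to one family. On that set, a surface with an invariant conjugate net is thus locally helicoidal, or of the form (\ref{flatfamily}), or a member of one of the five families of Table~\ref{tab}.

% =====================================================================
\section{Further developments}
% =====================================================================

Our classification is local. Deciding which members of the five families extend to complete surfaces requires locating the zeros of $XY\sin\theta$, a task for which the monodromy data of (\ref{lax}) should be useful.

Two hypotheses also remain. We have considered only real nets, whereas minimal surfaces, for example, are Voss surfaces through an imaginary net. And, like Gambier, we have required the Killing field to preserve the net. We do not know the classification of the Voss surfaces applicable on a surface of revolution without this requirement.

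\end{document}
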